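\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\h}{\mathfrak h}
\newcommand{\dpn}{\widetilde{\mathcal B}}
\newcommand{\tchi}{\widetilde\chi}
\newcommand{\ot}{\otimes}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
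\newcommand{\uD}{\underline\Delta}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[A Kac--Weisfeiler theorem]{A Kac--Weisfeiler theorem for distinguished pre-Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U(V)$ be the double of the distinguished pre-Nichols algebra of a braided vector space $V$ of diagonal type with finite-dimensional Nichols algebra. Under the usual centrality condition, we show that its central quotients are indexed by the conjugacy classes of a reductive group, whether or not $V$ can be deformed. We then prove a divisibility theorem for the dimensions of their modules to which all roots contribute, including the non-Cartan ones, whose root vectors are nilpotent. For quantum $\mathfrak{sl}(m|n)$ this gives the quantum analogue of the super Kac--Weisfeiler theorem, with its odd factor, and the bound is attained on every conjugacy class.
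\end{abstract}

\maketitle

\section{Introduction}

\subsection{\hspace{0.1pt}}
Let $\mathfrak g$ be the Lie algebra of a complex semisimple group $G$ and let $q$ be a root of unity of odd order $\ell$. The De Concini--Kac algebra $U_q(\mathfrak g)$ is finite over a central Hopf subalgebra whose spectrum covers the big cell of $G$. De Concini, Kac and Procesi \cite{DKP} used the quantum coadjoint action to show that the fibre over $g$ depends only on the conjugacy class $\cK$ of $g$. They conjectured that $\ell^{\dim\cK/2}$ divides the dimension of its modules. This is the quantum version of the Kac--Weisfeiler conjecture, proved by Premet \cite{Pr}. It was established for spherical classes in \cite{CCC} and, under restrictions on $\ell$, for all classes by Sevostyanov \cite{Se2}; see also \cite{Kr}.

For a basic Lie superalgebra in characteristic $p$, the corresponding theorem of Wang and Zhao \cite{WZ} has a second factor. It is a power of $2$ that measures the odd part of the orbit.

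\subsection{\hspace{0.1pt}}
Let $V$ be a braided vector space of diagonal type with finite-dimensional Nichols algebra. Angiono \cite{An} introduced the distinguished pre-Nichols algebra $\dpn(V)$ and its double $U(V)$, and proposed to study $U(V)$-modules through the geometry of a large central subalgebra. These algebras include the quantum groups and contragredient quantum supergroups at roots of unity. The unipotent group attached to $\dpn(V)$ was identified in \cite{AAR}. When $V$ lies in a one-parameter family, Andruskiewitsch, Angiono and Yakimov \cite{AAY} made $U(V)$ into a Poisson order; divided power forms are available in the same generality \cite{AV}. They left the remaining braidings open, and asked whether the conjecture of \cite{DKP} extends to their setting.

Such an extension involves only the Cartan roots. The other root vectors are nilpotent and leave no trace in the central subalgebra, although they account for all the isotropic odd roots of a quantum supergroup. Our main purpose is to find their contribution. We assume only the centrality condition \eqref{eq:central}.

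\subsubsection{} We attach to $V$ a reductive group $G$ and construct the quantum coadjoint action, with no need to deform $V$. The central quotients of $U(V)$ are algebras $U_g$, for $g$ in the big cell of $G$, and $U_g$ depends only on the class $\cK$ of $g$; see Theorem \ref{thm:coadjoint}.

\subsubsection{} Let $s$ be an element of the Weyl group of $G$ adapted to $\cK$ (Definition \ref{def:adapted}). It assigns an angle $\vartheta_\beta\in(0,\pi]$ to each root $\beta$ of $V$ that it moves. Let $N_\beta$ be the height of $\beta$ in the Nichols algebra. Our main result, Theorem \ref{thm:main}, says that for every finite-dimensional $U_g$-module $M$ the number $(\dim M)^2$ is divisible by
\[
\big|(1-s)(Q/\Lambda_0)\big|\prod_{s\beta\neq\beta}N_\beta^{\,1-\vartheta_\beta/2\pi}.
\]
Here $Q/\Lambda_0$ is the root lattice modulo the radical of the braiding, and the product runs over \emph{all} roots, Cartan or not. For very good $\ell$ and a suitable $s$, the first factor and the Cartan roots give $\ell^{\dim\cK}$, which answers the question of \cite{AAY} for such $\ell$. The non-Cartan roots give a further factor; see Corollary \ref{cor:DKP}.

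\subsubsection{} For quantum $\mathfrak{sl}(m|n)$, with $\ell$ odd and prime to $m-n$, the result is optimal. Every $U_g$-module has dimension divisible by $\ell^{d_0/2}2^{d_1/2}$, where $d_0$ and $d_1$ are the ranks of $1-g$ on the even and odd parts of $\mathfrak{gl}(m|n)$, and this dimension occurs; see Theorem \ref{thm:superA}. The case of $\mathfrak{sl}(2|1)$ can be compared with the explicit classification in \cite{AAB}. We know of no earlier result that gives the odd factor for arbitrary unipotent classes.

\subsection{\hspace{0.1pt}}
Section \ref{sec:prelim} collects facts about $U(V)$. In Section \ref{sec:coadjoint} we obtain the derivations of \cite{DKP} by deforming only the Serre relations at one vertex.

In Section \ref{sec:gallery} we attach an algebra to a gallery of chambers. If its ends are conjugate under the Weyl group, the algebra localizes to a matrix algebra over a quantum torus, and the non-Cartan roots produce the matrix factor. We use a version for Nichols algebras of the bosonic extension and its braid symmetries \cite{HL,KKOP}. The step at a Cartan wall is akin to Cauchon's deleting derivations \cite{Cau} and to the opening of crossings in \cite{CGGS}.

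In Section \ref{sec:dim} we move $g$ to infinity inside its class, so that $U_g$-modules degenerate to modules over one of these algebras. The curves we use come from Sevostyanov's slices \cite{Se1}. Section \ref{sec:examples} treats super type $A$ and the braiding $\mathfrak{br}(2;5)$, which lies in no family.

\subsection{\hspace{0.1pt}}
We prove optimality only in super type $A$. In the other super types we do not claim that our power of $2$ always equals the one predicted by \cite{WZ}. It would be interesting to know the greatest common divisor of the dimensions of $U_g$-modules in general.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We work over $\C$. Let $\I=\{1,\dots,\theta\}$, $Q=\Z^\theta$, and let $\chi$ be the bicharacter of $V$ on $Q$. Put $\tchi(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha)$ and $q_\beta=\chi(\beta,\beta)$, and let $N_\beta$ be the order of $q_\beta$. In a $Q$-graded algebra,
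\[
\ad_cu\,(v)=[u,v]_c=uv-\chi(\deg u,\deg v)\,vu .
\]
Braided coproducts are written $\uD u=u^{(1)}\ot u^{(2)}$.

\subsection{Roots and chambers}
Let $\Delta\subset Q$ be the set of roots of $V$. Their kernels cut $\h=\Hom(Q,\mathbb R)$ into chambers. The set $\Delta_C^+$ of roots that are positive on a chamber $C$ has a system of simple roots $(\alpha_j)_{j\in\I}$. This is a basis of $Q$, and $\chi$ defines on it a braided vector space $V_C$. Crossing the $i$-th wall replaces $V_C$ by its reflection at $i$, and reduced expressions in the Weyl groupoid are minimal galleries \cite{Cu,HS}. We write $m_j=-c_{ij}$ for the Cartan integers when $i$ is understood.

Let $\cO\subset\Delta$ be the set of Cartan roots, of both signs. Each $\gamma\in\cO$ has a coroot $\gamma^\vee\in\Hom(Q,\Z)$ with
\[
\tchi(\gamma,\alpha)=q_\gamma^{\langle\alpha,\gamma^\vee\rangle},\qquad\alpha\in Q .
\]
The reflection $s_\gamma(\alpha)=\alpha-\langle\alpha,\gamma^\vee\rangle\gamma$ preserves $\Delta$, $\cO$, $\tchi$ and the scalars $q_\alpha$. Let $W$ be the group generated by these reflections. As in \cite{AAY}, we assume throughout that
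\begin{equation}\label{eq:central}
\chi\text{ takes values in roots of unity, and }\ \chi(N_\gamma\gamma,-)=1\ \text{ for all }\gamma\in\cO .
\end{equation}
Let $\Lambda$ be the radical of $\tchi$, and let $\Lambda_0\subset\Lambda$ be the set of $\lambda$ with $\chi(\lambda,-)=\chi(-,\lambda)=1$. Then $N_\gamma\gamma\in\Lambda_0$, and $\gamma^\vee/N_\gamma$ is integral on $\Lambda$. Hence the roots $N_\gamma\gamma$ and the coroots $\gamma^\vee/N_\gamma$ form a root datum on $\Lambda$. Let $G$ be its connected reductive group, with maximal torus $\bT=\Hom(\Lambda,\C^\times)$ and Weyl group $W$. The chamber of $V$ determines unipotent subgroups $\bN^\pm$ and a big cell $G^\circ=\bN^+\bT\bN^-$.

\subsection{The double}
We recall results of \cite{An}, numbered as in its first arXiv version. Let $B=B_C=\dpn(V_C)$, with generators $x_j$. Let $\pi_i:B\to\C[x_i]$ be the Hopf projection. Its target is a polynomial ring if $\alpha_i\in\cO$, and is truncated by $x_i^{N_{\alpha_i}}=0$ otherwise. The coinvariants $B_{+i}=B^{\mathrm{co}\,\pi_i}$ and $B_{-i}={}^{\mathrm{co}\,\pi_i}B$ are the smallest subalgebras that contain the $x_j$, $j\ne i$, and are stable under $[x_i,-]_c$ and $[-,x_i]_c$ respectively. Moreover $B=B_{\pm i}\ot\C[x_i]$.

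A minimal gallery from $C$ to $-C$ gives PBW generators $x_\beta$, of infinite height if $\beta\in\cO$ and of height $N_\beta$ otherwise. The braided commutator of two of them is a polynomial in the intermediate ones \cite[3.6, 3.15]{An}. The elements $x_\gamma^{N_\gamma}$, $\gamma\in\cO\cap\Delta_C^+$, generate a polynomial Hopf subalgebra, which is the joint kernel of the skew-derivations \cite[4.13]{An}. By the form of its defining relations, the construction of $B$ commutes with twisting by $2$-cocycles on $Q$.

The double $U=U_C=U(V_C)$ is generated by $E_j$, $F_j$ and the group algebra $U^0$ of the elements $K_\alpha L_\beta$, $\alpha,\beta\in Q$. Here $K_\alpha$ and $L_\alpha$ act by conjugation through $\chi(\alpha,-)$ and $\chi(-,\alpha)^{-1}$. Put $Y_j=-F_jL_{\alpha_j}^{-1}$ and $J_\alpha=K_\alpha L_\alpha^{-1}$. Then
\[
[E_i,Y_j]_c=\delta_{ij}(1-J_{\alpha_i}).
\]
The $E_j$ and the $Y_j$ generate two copies $B^+$ and $B^-$ of $B$, with opposite gradings, and $U=B^-\ot U^0\ot B^+$. For $u\in B^+$ and $v\in B^-$, the multiplication of the double takes the form
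\begin{equation}\label{eq:double}
uv=\sum *\,\langle u^{(1)},v^{(3)}\rangle\,\langle u^{(3)},v^{(1)}\rangle'\;v^{(2)}J_{\deg u^{(3)}}\,u^{(2)} .
\end{equation}
Here $*$ is a product of values of $\chi$ that depends only on the degrees. The two pairings are graded, and take on $(x_i^a,x_i^a)$ the value $(a)_{q_{\alpha_i}}!$ up to a sign and a power of $q_{\alpha_i}$.

Let $Z^\pm\subset B^\pm$ be the copies of the Hopf subalgebra above. By \eqref{eq:central} and \cite[4.1, 4.13]{An}, $Z^\pm$ is the intersection of $B^\pm$ with the center of $U$. The algebra $U$ is free of finite rank over the central subalgebra
\[
Z=Z^+\ot\C[J_\lambda:\lambda\in\Lambda]\ot Z^-\ot\C[L_\lambda:\lambda\in\Lambda_0].
\]

Let $C'$ be the chamber across the $i$-th wall of $C$. The Lusztig isomorphism $T_i:U_{C'}\to U_C$ is graded and is the identity on $U^0$. Up to nonzero scalars it is given by
\[
E_i\mapsto Y_i,\quad Y_i\mapsto J_{\alpha_i}^{-1}E_i,\quad E_j\mapsto(\ad_cE_i)^{m_j}E_j,\quad Y_j\mapsto(\ad_cY_i)^{m_j}Y_j .
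\]
In both copies of $B$ it restricts, up to a character of $Q$, to the same isomorphism $T_i:B_{C',-i}\to B_{C,+i}$. Let $p:B\to B_{-i}$ be the projection along $x_iB$, and define $\partial^{(k)}$ by $(\pi_i\ot\id)\uD=\sum_kx_i^k\ot\partial^{(k)}$. By \cite[4.8]{An},
\begin{equation}\label{eq:DeltaT}
\uD\,T_i(u)=\sum_kT_i(u^{(1)})\,x_i^k\ot\partial^{(k)}T_i\,p(u^{(2)}),\qquad u\in B_{C',-i}.
\end{equation}
Reversing products and transposing $\chi$ turns $T_i$ into an isomorphism $T_i^-:B_{C',+i}\to B_{C,-i}$, inverse to $T_i$ up to a character of $Q$.

\subsection{Coideal subalgebras}
For Nichols algebras the next lemma is due to Heckenberger and Schneider; see \cite{HS}.

\begin{lemma}\label{lem:coideal}
For each chamber $D$, the algebra $B_C$ has a unique graded right coideal subalgebra $R_C(D)$ with the Hilbert series of the PBW monomials in the roots $\Delta_C^+\setminus\Delta_D^+$. Likewise it has a unique such left coideal subalgebra $R'_C(D)$. If the $i$-th wall separates $C$ from $D$, then
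\[
R_C(D)=T_i\big(R_{C'}(D)\big)\ot\C[x_i],\qquad R'_C(D)=T_i^-\big(R'_{C'}(D)\big)\ot\C[x_i].
\]
\end{lemma}

\begin{proof}
Choose a minimal gallery from $C$ to $-C$ through $D$, and let $R$ be the span of the monomials in the first root vectors, up to $D$. This is a subalgebra and is given by the stated recursion. By \eqref{eq:DeltaT} and induction it is a right coideal.

By \cite[2.2]{An}, $B\simeq B/BR^+\ot R$ and $R={}^{\mathrm{co}\,B/BR^+}B$. So the nonzero degrees of $B/BR^+$ are positive on $D$. If $R_1$ is a right coideal with the same Hilbert series as $R$, its nonzero degrees are negative on $D$. Hence $R_1$ is coinvariant, and $R_1=R$. The left version follows by reversing products.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $a:B\to A$ be an algebra map and write $a(x_j)=\tilde a_j+\delta_{ij}\xi$, where $\xi^{N_{\alpha_i}}=0$ if $\alpha_i\notin\cO$. Suppose that $\xi\tilde a_j=\chi(\alpha_i,\alpha_j)\tilde a_j\xi$ for all $j$. Then $x_j\mapsto\tilde a_j$ defines an algebra map $\tilde a:B\to A$, and
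\[
a(u)=\tilde a(u^{(1)})\;\pi_i(u^{(2)})|_{x_i=\xi}.
\]
If instead $\tilde a_j\xi=\chi(\alpha_j,\alpha_i)\xi\tilde a_j$ for all $j$, the same holds with the two factors and the two legs interchanged.
\end{lemma}

\begin{proof}
The formula holds on $T(V_C)$, since both sides are algebra maps. By convolution, $\tilde a(u)=a(u^{(1)})\,\pi_i(\mathcal Su^{(2)})|_{x_i=\xi}$. This vanishes on the defining ideal of $B$, which is a Hopf ideal.
\end{proof}

\section{The quantum coadjoint action}\label{sec:coadjoint}

\subsection{Two derivations}
Suppose that $\alpha_i\in\cO$. Put $q=q_{\alpha_i}$, $N=N_{\alpha_i}$, $x=E_i^N$, $y=Y_i^N$ and $h=\alpha_i^\vee/N$. Let $H$ be the derivation acting by $h(\beta)$ in degree $\beta$.

Choose a symmetric bilinear form $b$ on $Q$ with $2b(\alpha_i,-)=\alpha_i^\vee$, and put $\chi_t=\chi e^{tb}$. The Nichols algebra need not deform with $\chi$, but $i$ remains a Cartan vertex with the same $m_j$. Define $\cU_t$ over $\C[[t]]$ like $U$, using $\chi_t$ and keeping from the relations of $B$ only
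\[
(\ad_cx_i)^{m_j+1}x_j=0,\qquad j\neq i.
\]
It has a triangular decomposition. Each outer factor is the smash product of $\C[[t]][x_i]$ with the free algebra on the $(\ad_cx_i)^nx_j$, $n\le m_j$. Thus $\cU_t$ is free over $\C[[t]]$, and \eqref{eq:double} holds in it. The isomorphism $T_i:\cU_{t,C'}\to\cU_{t,C}$ of \cite[\S6]{H} is defined over $\C[[t]]$, because the scalars inverted there are units. As $x$ and $y$ are central in $\cU=\cU_t/t\,\cU_t$, we get derivations of $\cU$:
\[
D=\frac{[x,-]}{N^2t}\Big|_{t=0},\qquad D'=\frac{[-,y]}{N^2t}\Big|_{t=0}.
\]

\begin{lemma}
$D$ and $D'$ descend to $U$.
\end{lemma}

\begin{proof}
The kernel $\mathcal N$ of $\cU\to U$ is generated by Hopf ideals $\mathcal I^\pm$ of the two outer factors $\cU^\pm$. For $v\in\cU^-$ write
\[
(\pi_i\ot\id\ot\pi_i)\uD^2v=\sum x_i^a\ot v_{a,a'}\ot x_i^{a'}.
\]
Apply \eqref{eq:double} with $u=E_i^N$. The coefficient of the term $(a,a')$ is a unit times $(N)_{q_t}!/(N-a-a')_{q_t}!$, where $q_t=qe^t$. It is divisible by $t$ unless $a=a'=0$. Hence
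\begin{equation}\label{eq:Dv}
D(v)=\tfrac12xHv+\sum_{0<a+a'\le N}c_{a,a'}\,v_{a,a'}\,J_{a\alpha_i}E_i^{N-a-a'},
\end{equation}
where the scalars $c_{a,a'}$ depend only on $\deg v$ modulo $\Lambda_0$. So $D(\mathcal I^-)\subset\mathcal N$. Symmetrically, $D'(\mathcal I^+)\subset\mathcal N$.

Now $T_i$ maps $\mathcal N_{C'}$ onto $\mathcal N_C$, and conjugates $D$ to a multiple of $D'$. The ideal $\mathcal I_C^-$ is generated by its intersection with $\cU^-_{+i}$, which is contained in $T_i(\mathcal I^-_{C'})$. Therefore $D'(\mathcal I^-)\subset\mathcal N$, and $D'$ descends. Conjugating by $T_i$, so does $D$.
\end{proof}

The map $\pi_i$ sends $Z^+$ onto $\C[x]$ and $Z^-$ onto $\C[y]$. Let $\partial_l$ and $\partial_r$ be the derivations of $Z^\pm$ that extract the coefficient of $x$, or of $y$, from the left and the right leg of $\uD$. Their kernels are $Z^\pm_{-i}$ and $Z^\pm_{+i}$, the intersections of $Z^\pm$ with $B^\pm_{-i}$ and $B^\pm_{+i}$.

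\begin{lemma}\label{lem:formulas}
The derivations $D$ and $D'$ preserve $Z$. There are a scalar $c\ne0$ and derivations $f$ of $Z^+_{+i}$ and $f'$ of $Z^-_{-i}$ such that
\begin{align*}
D(J_\lambda)&=-h(\lambda)xJ_\lambda,\quad D(x)=0, & D'(J_\lambda)&=-h(\lambda)yJ_\lambda,\quad D'(y)=0,\\
D|_{Z^-}&=\tfrac12xH+c(\partial_r-J_{N\alpha_i}\partial_l), & D'|_{Z^+}&=-\tfrac12yH+c(\partial_l-J_{N\alpha_i}\partial_r),\\
D|_{Z^+_{+i}}&=\tfrac12xH+f,\quad[f,\partial_l]=H, & D'|_{Z^-_{-i}}&=-\tfrac12yH+f',\quad[\partial_r,f']=H .
\end{align*}
\end{lemma}

\begin{proof}
The first line is immediate, as are $D(L_\lambda)\in\C xL_\lambda$ and $D'(L_\lambda)\in\C yL_\lambda$.

For $v\in Z^-$ only the terms $(N,0)$ and $(0,N)$ survive in \eqref{eq:Dv}. The component of $E_i^NY_i^N$ in $U^0$ is
\[
\prod_{k=1}^N(k)_{q_t^{-1}}\,(1-q_t^{1-k}J_{\alpha_i}).
\]
To first order in $t$ this is a nonzero multiple of $t(1-J_{N\alpha_i})$. Taking $v=y$ gives the formula for $D|_{Z^-}$. The formula for $D'|_{Z^+}$ is symmetric, and has the same $c$ because $D'(x)=D(y)$.

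For $u\in\cU^+_{+i}$ of degree $\beta$ we have in $\cU_t$
\[
E_i^Nu=\sum_a\binom Na_{q_t}\chi_t(\alpha_i,\beta)^{N-a}\,(\ad_cE_i)^a(u)\,E_i^{N-a}.
\]
If the image of $u$ lies in $Z^+$, the terms with $0<a<N$ do not contribute to $D(u)$ in $U$. So $D(u)=\frac12xHu+f(u)$ with $f(u)\in B^+_{+i}$. Since derivations preserve the center, $f(u)\in Z^+_{+i}$. Using $[-,E_i]_c$ instead, we get $D(u)\in-\frac12xHu+Z^+_{-i}$ for $u\in Z^+_{-i}$.

It follows that $[\partial_l,D]=-\frac12H+x\partial_l$ on $Z^+=Z^+_{-i}[x]$, as the two derivations agree on $Z^+_{-i}$ and on $x$. On the other hand, the formula for $D$ on $Z^+_{+i}$ gives there
\[
[\partial_l,D]=\tfrac12H+x\partial_l+[\partial_l,f].
\]
Thus $[f,\partial_l]=H$. The argument for $f'$ is the same.
\end{proof}

\subsection{Conjugacy classes}
Suppose now that $\alpha_i\notin\cO$. Then $Z^\pm\subset B^\pm_{+i}\cap B^\pm_{-i}$, and $T_i$ preserves centers. By \eqref{eq:DeltaT} it restricts to isomorphisms of Hopf algebras $Z^\pm_{C'}\to Z^\pm_C$.

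For each simple root $N_\gamma\gamma$ of $G$, choose a gallery that crosses only non-Cartan walls and leads from the chamber of $V$ to one in which $\gamma$ is simple. We transport the objects of Lemma \ref{lem:formulas} along it.

We claim that $\Spec Z^\pm\simeq\bN^\pm$ as graded groups. This is the main result of \cite{AAR}, and also follows from Lemma \ref{lem:formulas}. Indeed, the Lie algebra of $\Spec Z^+$ has one-dimensional weight spaces, indexed by the positive roots of $G$. For each simple root, the $\mathfrak{sl}_2$-triple $(f,H,\partial_l)$ acts on the cotangent space of $\Spec Z^+_{+i}$, and $\partial_l$ is dual to the bracket with that simple root vector. Each root string is an irreducible module, since its weights have multiplicity one. So the simple root vectors generate the Lie algebra. They satisfy the Serre relations by weights, and the claim follows by dimension.

Let $\mathsf e,\mathsf f$ be the Chevalley generators for a simple root of $G$. We normalize the isomorphisms by $x(e^{a\mathsf e})=a$ and $y(e^{a\mathsf f})=-ca$, for all simple roots. Viewing $J_\lambda$ as a function on $\bT$, we obtain
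\[
\Spec Z=G^\circ\times\Hom(\Lambda_0,\C^\times).
\]
For $g\in G^\circ$ let $U_g$ be the fibre of $U$ at $(g,1)$.

\begin{theorem}\label{thm:coadjoint}
The fibre of $U$ at $(g,z)\in\Spec Z$ depends, up to isomorphism, only on the conjugacy class of $g$ in $G$.
\end{theorem}

\begin{proof}
The vector fields on $\Spec Z$ that extend to derivations of $U$ form a Lie algebra and a $Z$-module. They include the invariant fields of the second factor, because rescaling $K_\alpha$ and $L_\alpha$ by the same character, and fixing $E_j,Y_j$, is an automorphism. For $\xi\in\operatorname{Lie}G$ let $v_\xi$ be the field of conjugation by $e^{a\xi}$. If $\xi\in\operatorname{Lie}\bT$, then $v_\xi$ extends to a grading derivation. We claim that on $\C[G^\circ]$
\begin{equation}\label{eq:fields}
D=v_{\mathsf f}+\tfrac12xH,\qquad D'=c\,v_{\mathsf e}-\tfrac12yH .
\end{equation}

Write $g=n\,e^{x\mathsf e}\,t\,n_-$, where $n$ lies in the unipotent radical $\bN^i$ of the minimal parabolic subgroup. Then $Z^+_{+i}=\C[\bN^i]$, and $\partial_l$ acts on it through conjugation by $e^{a\mathsf e}$. With $u=1+ax$ we have $e^{a\mathsf f}e^{x\mathsf e}=e^{x\mathsf e/u}\,h(u^{-1})\,e^{a\mathsf f/u}$. So conjugation by $e^{a\mathsf f}$ acts by
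\[
n\mapsto e^{a\mathsf f}ne^{-a\mathsf f},\quad x\mapsto x/u,\quad t\mapsto h(u^{-1})t,\quad n_-\mapsto e^{aJ_{N\alpha_i}\mathsf f/u}\,n_-\,e^{-a\mathsf f}.
\]
By Lemma \ref{lem:formulas}, the first formula in \eqref{eq:fields} holds on $x$, on the $J_\lambda$ and on $Z^-$.

On $Z^+_{+i}$, the operator $f-v_{\mathsf f}$ commutes with $\partial_l$ and raises $H$-weights by $2$. It preserves the finite-dimensional components of the grading by $Q/\Z\alpha_i$. It is therefore a lowest weight vector of positive weight for $\mathfrak{sl}_2$, hence zero. This proves the first formula, and the second is symmetric.

Thus every $v_\xi$ extends to $U$. The extendable fields span the tangent spaces of the connected manifold $(\cK\cap G^\circ)\times\Hom(\Lambda_0,\C^\times)$, for each class $\cK$. Along an integral curve, such a derivation is a connection that preserves the multiplication. Parallel transport identifies the fibres, as in \cite[11.8]{DP}.
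\end{proof}

\begin{remark}
The Hamiltonian fields of the Semenov-Tian-Shansky bracket on $G$ are $\C[G]$-linear combinations of the $v_\xi$ \cite{EL}. So $(U,Z)$ is a Poisson order for this bracket, with the $L_\lambda$ as Casimirs.
\end{remark}

\section{Algebras attached to galleries}\label{sec:gallery}

\subsection{Layers}
Let $\widehat A_C$ be the algebra with generators $f_{j,n}$ of degree $(-1)^n\alpha_j$, for $j\in\I$ and $n\in\Z$, and the following relations. For fixed $n$ the $f_{j,n}$ satisfy the relations of $B_C$; they generate the \emph{$n$-th layer}. Moreover
\begin{equation}\label{eq:layers}
[f_{j,n},f_{k,n'}]_c=\delta_{jk}\,\delta_{n+1,n'},\qquad n<n'.
\end{equation}
If $B_C$ is replaced by the tensor algebra, the monomials ordered by layers form a basis. Adjacent layers act on each other by the skew-derivations, which preserve the defining ideal of $B_C$. So $\widehat A_C$ is the tensor product of its layers, each isomorphic to $B_C$.

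Two consecutive layers generate the quotient of the subalgebra $\langle E_j,Y_j,J_{\alpha_j}\rangle_{j\in\I}$ of $U$ by the $J_{\alpha_j}$. In particular $[f_{i,n-1},-]_c$ kills the subalgebra $B_{+i}$ of the $n$-th layer.

\begin{lemma}
There is a graded isomorphism $T_i:\widehat A_{C'}\to\widehat A_C$ with $f_{i,n}\mapsto f_{i,n+1}$ and $f_{j,n}\mapsto\C^\times(\ad_cf_{i,n})^{m_j}f_{j,n}$ for $j\ne i$.
\end{lemma}

\begin{proof}
The elements $T_i(E_j)$, $j\in\I$, and $T_i(Y_k)$, $k\ne i$, lie in the subalgebra of $U$ just mentioned. Their relations give those of each layer. They also give \eqref{eq:layers} for $n'=n+1$ and $k\ne i$, once the scalars are chosen recursively in $n$. The other cases of \eqref{eq:layers} are immediate, except for $j=i\neq k$ and $n'=n+2$. That case holds because $[f_{i,n+1},-]_c$ kills $B_{+i}$.

Reversing products and the order of the layers gives a homomorphism $T_i^-$ with $f_{i,n}\mapsto f_{i,n-1}$. These maps extend $T_i$ and $T_i^-$ on each layer, up to characters. So both composites rescale the generators.
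\end{proof}

For chambers $D_-,C,D_+$, place $R'_C(D_-)$ in layer $-1$ and $R_C(D_+)$ in layer $0$. By \eqref{eq:double} and the coideal properties,
\[
A(D_-,C,D_+)=R'_C(D_-)\ot R_C(D_+)
\]
is a subalgebra of $\widehat A_C$. We think of it as attached to a gallery from $D_-$ to $C$ and then to $D_+$, both parts being minimal. Let $\nu(D_-,C,D_+)$ be the product of the $N_\beta$ over the walls crossed, counted with multiplicity.

\subsection{Three moves}
For graded algebras $\cM$ and $A$, let $\cM\uot A$ be their tensor product with $um=\chi(\deg u,\deg m)\,mu$ for $u\in A$ and $m\in\cM$.

\begin{proposition}\label{prop:moves}
Let $C'$ be across the $i$-th wall of $C$, and put $N=N_{\alpha_i}$ and $e=f_{i,0}$. There are graded isomorphisms as follows.
\begin{enumerate}
\item[(a)] If the wall separates $C$ from $D_+$ but not from $D_-$, then
\[A(D_-,C',D_+)\simeq A(D_-,C,D_+).\]
\item[(b)] If $\alpha_i\notin\cO$ and the wall separates $C'$ from both $D_\pm$, then
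\[A(D_-,C',D_+)\simeq\operatorname{Mat}_N(\C)\uot A(D_-,C,D_+).\]
\item[(c)] If $\alpha_i\in\cO$ and the wall separates $C$ from $D_+$, then
\[A(D_-,C,D_+)[e^{-N}]\simeq\C[e^{\pm1}]\uot A(D_-,C,s_{\alpha_i}D_+).\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:coideal}, $T_i$ gives the isomorphism in (a). We prove (b) and (c) together. Put $q=q_{\alpha_i}$ and $e'=f_{i,1}$.

In case (c), let $r=1$, $\cM=\C[e^{\pm1}]$ and $R=R_{C'}(D_+)$; the element $e^N$ is central and regular in $\widehat A_C$. In case (b), let $r=2$, $\cM=\langle e,e'\rangle$ and $R=R_C(D_+)$. Here $ee'-q^{-1}e'e=1$ and $e^N=e'^N=0$, so $\cM\simeq\operatorname{Mat}_N(\C)$.

Put $R'=R'_C(D_-)$, $a_j=f_{j,-1}$ and $c_j=T_i^r(f_{j,0})$, so that $c_i=f_{i,r}$. Let $a$ and $c$ be the corresponding embeddings of layers. By Lemma \ref{lem:coideal}, the left-hand side is
\[
A=a(R')\ot\cM\ot c(R),
\]
after applying $T_i$ in case (b). Since $f_{i,n}=T_i^r(f_{i,n-r})$, the relations \eqref{eq:layers} give
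\[
[a_j,f_{i,n}]_c=\delta_{ij}\delta_{n,0}\quad(n\geq0),\qquad[f_{i,n},c_j]_c=\delta_{ij}\delta_{n,r-1}\quad(n<r).
\]

\emph{Decoupling from $\cM$.} In case (c), let $\xi=\xi'=(1-q^{-1})^{-1}e^{-1}$. In case (b), let $\kappa=ee'-e'e$. Then $\kappa e=qe\kappa$ and $\kappa e'=q^{-1}e'\kappa$, so $\kappa$ is invertible. Put $\xi=-\kappa^{-1}e'$ and $\xi'=-q\kappa^{-1}e$; their $N$-th powers vanish. In both cases a direct check shows that
\[
\tilde a_j=a_j-\delta_{ij}\xi,\qquad\tilde c_j=c_j-\delta_{ij}\xi'
\]
satisfy $[\tilde a_j,\cM]_c=0=[\cM,\tilde c_j]_c$. By Lemma \ref{lem:shift}, the $\tilde a_j$ and the $\tilde c_j$ satisfy the same layer relations as the $a_j$ and the $c_j$. As $R'$ is a left coideal and $R$ a right coideal, the formulas of that lemma are unitriangular changes of basis. Hence
\[
A=\tilde a(R')\ot\cM\ot\tilde c(R).
\]

\emph{Cross relations.} We claim that $[\tilde a_j,\tilde c_k]_c=\delta_{jk}\,z_j$, with $z_j$ invertible in $\cM$. If exactly one of $j,k$ equals $i$, the commutator vanishes by the relations above.

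If $j=k=i$, then $[a_i,c_i]_c=0$, so $z_i=-[\xi,\xi']_c$. This is a nonzero multiple of $e^{-2}$ in case (c) and of $\kappa^{-2}$ in case (b).

If $j,k\ne i$, then $c_k$ lies in the span of $\cM f_{k,0}\cM$, so the commutator lies in $\delta_{jk}\cM$. Applying $T_i^r$ to $T_i^{-r}(f_{j,0})$ shows that $f_{j,0}$ is a polynomial in $c_j$ and $f_{i,1},\dots,f_{i,r}$. Therefore $z_j=0$ would imply $[a_j,f_{j,0}]_c=0$, which is false. Finally, for homogeneous $m\in\cM$,
\begin{equation}\label{eq:zj}
z_j\,m=\chi(\alpha_j,\deg m)^{-1}\chi(\deg m,\deg c_j)^{-1}\,m\,z_j .
\end{equation}
So $z_j$ is a nonzero homogeneous normal element of $\cM$, and is invertible.

\emph{Renormalization.} Let $b_j$ be a multiple of $z_j^{-1}\tilde c_j$; it has degree $\alpha_j$. By \eqref{eq:zj} and the claim, for suitable multiples,
\[
[b_j,\cM]_c=0,\qquad[\tilde a_j,b_k]_c=\delta_{jk}.
\]
In case (b) the $z_j$ have degree $0$, so they commute with each other and with the $\tilde c_k$. Thus the $b_j$ satisfy the relations of $B_C$.

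In case (c) write $s=s_{\alpha_i}$. Then $z_j$ is a multiple of the power of $e$ of degree $s\alpha_j-\alpha_j$. So the $b_j$ satisfy the relations of a cocycle twist of $B_{C'}$, whose braiding in the degrees $\beta,\beta'$ of the $b_j$ is
\[
\chi(s\beta,s\beta')\,\frac{\chi(s\beta'-\beta',\,s\beta)}{\chi(s\beta-\beta,\,s\beta')}=\chi(\beta,\beta').
\]
The equality holds because $\chi(\beta,\alpha_i)\chi(\alpha_i,s\beta)=1$. The twist is therefore $B_C$. By the uniqueness in Lemma \ref{lem:coideal}, $R$ corresponds to $R_C(sD_+)$.

In both cases $\tilde a_j$ and $b_j$ satisfy the relations of layers $-1$ and $0$ of $\widehat A_C$. They commute with $\cM$ as in $\uot$, and $A=\tilde a(R')\ot\cM\ot b(R)$. This is the assertion.
\end{proof}

\subsection{Closed galleries}
The algebra $A=A(D_-,C,D_+)$ is free of finite rank over the central polynomial ring $Z_A$ generated by the powers $x_\gamma^{N_\gamma}$ of its Cartan root vectors. The algebra $U^0$ acts on $A$ through the grading.

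\begin{theorem}\label{thm:closed}
Suppose that $D_+=wD_-$ with $w\in W$. There is $0\neq z\in Z_A$ with the following property. If $z$ acts invertibly on a finite-dimensional $A\rtimes U^0$-module $M$, then $(\dim M)^2$ is divisible by
\[
\nu(D_-,C,D_+)\cdot\big|(1-w)(Q/\Lambda_0)\big| .
\]
\end{theorem}

\begin{proof}
Move $C$ towards $D_+$ by (a) until (b) or (c) applies, or until $C=D_+$. In the last case, if $D_-\ne D_+$, some Cartan wall separates them, because $W$ acts freely on the chambers of $\cO$. We then move $C$ back by (a) until (c) applies.

Moves (b) and (c) shorten the gallery and keep its ends conjugate under $W$. They divide $\nu$ by $N^2$ and by $N$ respectively. By induction, inverting one homogeneous central regular element turns $A$ into an iterated product
\[
\mathcal T=\cM_1\uot(\cM_2\uot\cdots)
\]
of matrix algebras and Laurent rings. That element is integral over $Z_A$, so it divides some nonzero $z\in Z_A$. Thus $M$ is a $\mathcal T\rtimes U^0$-module.

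The grading of each matrix factor is given by conjugation by diagonal matrices, which commute with the other factors and with $U^0$. So the matrix factors split off as ordinary tensor factors. What remains is the quantum torus generated by $U^0$ and the Laurent variables $e_1,\dots,e_n$. Their degrees $\gamma_k\in\cO$ satisfy $w=s_{\gamma_1}\cdots s_{\gamma_n}$, and
\[
e_le_k=\chi(\gamma_l,\gamma_k)\,e_ke_l,\qquad l>k.
\]
For a module over a quantum torus, the square of the dimension is divisible by the index of the sublattice of central monomials. It suffices to show that this index is a multiple of $|(1-w)(Q/\Lambda_0)|\prod_kN_{\gamma_k}$.

The $e_k^{N_{\gamma_k}}$ are central, and the group-likes of $U^0$ act through a surjection onto $\Gamma=\Hom(Q/\Lambda_0,\C^\times)$. Suppose that $\prod e_k^{a_k}$ times an element acting by $\psi\in\Gamma$ is central. Commuting with $U^0$ gives $\sum a_k\gamma_k\in\Lambda_0$. Given this, commuting with $e_k$ gives
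\[
q_{\gamma_k}^{a_k}\,\psi_k(\gamma_k)=1,\qquad\text{where }\ \psi_k=\psi\cdot\tchi\Big(\sum_{l>k}a_l\gamma_l,\,-\Big).
\]
So $\psi$ determines each $a_k$ modulo $N_{\gamma_k}$, and $\psi_{k-1}=\psi_k\circ s_{\gamma_k}$. Since $\psi_0=\psi_n=\psi$, the character $\psi$ is fixed by $w$. The index is thus a multiple of $[\Gamma:\Gamma^w]\prod_kN_{\gamma_k}$, and $[\Gamma:\Gamma^w]=|(1-w)(Q/\Lambda_0)|$.
\end{proof}

\section{Dimensions of modules}\label{sec:dim}

\subsection{The main theorem}
Let $s\in W$. Choose a decomposition $(1-s)\h=\h_1\oplus\dots\oplus\h_r$ into $s$-stable planes and lines, with $s$ acting on $\h_k$ as a rotation by $\vartheta_k\in(0,\pi]$. Choose generic $h_k\in\h_k$.

If $\beta\in\Delta$ and $s\beta\ne\beta$, let $k(\beta)$ be the least $k$ with $\beta|_{\h_k}\neq0$, and put $\vartheta_\beta=\vartheta_{k(\beta)}$. Let $\bN_s\subset G$ be generated by the root subgroups of the $\gamma\in\cO$ with $s\gamma\neq\gamma$ and $h_{k(\gamma)}(\gamma)>0$. Let $\bL_s\supset\bT$ be the Levi subgroup whose roots are those fixed by $s$.

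\begin{definition}\label{def:adapted}
The element $s$, with these choices, is \emph{adapted} to a conjugacy class $\cK$ if $\cK$ meets $\bN_s\dot s\bL_s$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $s$ be adapted to the class $\cK$ of $g\in G^\circ$, and let $M$ be a finite-dimensional $U_g$-module. Then $(\dim M)^2$ is divisible by
\[
\big|(1-s)(Q/\Lambda_0)\big|\prod_{\beta\in\Delta,\ s\beta\neq\beta}N_\beta^{\,1-\vartheta_\beta/2\pi}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a gallery.} Let $\lambda\in(1-s)\h$ be an integral positive multiple of a rational point close to $\sum\epsilon^kh_k$, for small $\epsilon>0$. Put $\mu=\lambda-s\lambda$. Both vanish exactly on the roots fixed by $s$, and $\lambda$ is positive on the roots of $\bN_s$. Let
\[
I=\{\beta\in\Delta:\mu(\beta)>0>\mu(s\beta)\}.
\]
The sign of $\mu(\beta)$ depends only on $\beta|_{\h_{k(\beta)}}$. Along an $s$-orbit with $n$ elements this vector makes $n\vartheta_\beta/2\pi$ full turns, in steps of at most $\pi$. So the orbit has $n\vartheta_\beta/2\pi$ elements in $I$.

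Conjugate the data by $W$ and apply Lusztig isomorphisms across non-Cartan walls. We may then assume that $\mu$ lies in the closure of the chamber $C$ of $V$. Let $D_+$ be the chamber containing $\mu-\epsilon'c$, for $c\in C$ and small $\epsilon'>0$. Put
\[
D_-=s^{-1}D_+,\qquad A=A(D_-,-C,D_+)=R'\ot R .
\]
We view $R'$ in $B^+$ and $R$ in $B^-$. The PBW generators of $R'$ have the degrees $\beta$ with $\mu(\beta)>0$ and $\beta\notin I$. Those of $R$ have the degrees $\beta$ with $\mu(\beta)<0$. Hence
\[
\nu(D_-,-C,D_+)=\prod_{s\beta\ne\beta}N_\beta^{\,1-\vartheta_\beta/2\pi}.
\]
By Theorem \ref{thm:closed}, it suffices to find an $A\rtimes U^0$-module of dimension $\dim M$ on which $Z_A$ acts by a generic character.

\emph{Step 2: curves in $\cK$.} Let $\bP^\pm=\bN_\mu^\pm\bL$ be the parabolic subgroups defined by $\pm\mu$, so that $\bL=\bL_s$. Fix $n\dot sl_0\in\cK\cap\bN_s\dot s\bL$. For $p\in G$ put
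\[
g_p(\tau)=p\,\lambda(\tau)\,n\dot sl_0\,\lambda(\tau)^{-1}p^{-1}=p\,n(\tau)\,\mu(\tau)\,\dot sl_0\,p^{-1},
\]
where $n(\tau)$ is polynomial in $\tau$ and $n(0)=1$. For generic $p$ we can write
\begin{equation}\label{eq:gauss}
p=a\,l\,a',\qquad\dot sl_0p^{-1}=b'\,l'\,b,
\end{equation}
with $a,b'\in\bN^+_\mu$, $a',b\in\bN^-_\mu$ and $l,l'\in\bL$. Generically $ll'$ lies in the big cell of $\bL$, since multiplying $p$ on the left by an element of $\bL$ conjugates $ll'$.

As $\tau\to0$, conjugation by $\mu(\tau)$ contracts $\bN_\mu^+$ and conjugation by $\mu(\tau)^{-1}$ contracts $\bN_\mu^-$. Taking Gauss decompositions over $\C[[\tau]]$, we get
\[
g_p(\tau)=n_+(\tau)\,\mu(\tau)t(\tau)\,n_-(\tau),
\]
with $n_\pm\in\bN^\pm(\C[[\tau]])$ and $t\in\bT(\C[[\tau]])$. Moreover
\[
n_+(0)\in a\,(\bN^+\cap\bL),\qquad n_-(0)\in(\bN^-\cap\bL)\,b .
\]

\emph{Step 3: the limit module.} By Theorem \ref{thm:coadjoint}, every point of $\cK\cap G^\circ$ carries a module of dimension $\dim M$. This is a constructible condition. So $g_p(\tau)$ carries such a module $M_\tau$, over a finite extension of $\C((\tau))$.

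Put $\bar K_\alpha=\tau^{-\mu(\alpha)}K_\alpha$, so that $J_\alpha=\tau^{\mu(\alpha)}\bar K_\alpha L_\alpha^{-1}$ and $\mu(\alpha_j)\ge0$. Consider the algebra generated over the valuation ring by the operators $E_j$, $Y_j$, $\bar K_\alpha$, $L_\alpha$ on $M_\tau$. The algebras $Z^\pm$ act by integral scalars, and $\bar K_\alpha$, $L_\alpha$ act by units for $\alpha\in\Lambda_0$. By the triangular decomposition and the PBW basis, this algebra is a finite module. So it preserves a lattice. Let $\bar M$ be the reduction of that lattice.

On $\bar M$ we have $J_\alpha=0$ whenever $\mu(\alpha)>0$. Apply \eqref{eq:double} to $u\in R'$ and $v\in R$. Since $u^{(3)}\in R'$, either $\deg u^{(3)}=0$ or $\mu(\deg u^{(3)})>0$. So only the terms without $J$ survive, and these give the product in $A$. Thus $\bar M$ is an $A\rtimes U^0$-module, with $K_\alpha$ acting as $\bar K_\alpha$. The subalgebra $Z_A\subset Z^+\ot Z^-$ acts by evaluation at $(n_+(0),n_-(0))$.

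\emph{Step 4: genericity.} Let $\bN_I=\bN^+\cap\dot s^{-1}\bN^-\dot s$, the subgroup given by $I\cap\cO$. The nonzero degrees of the left coideal $R'$ are positive on $D_-$, and the roots of $\bN_I$ and of $\bN^+\cap\bL$ are negative on $D_-$. Hence the functions in $Z^+\cap R'$ are invariant under right translation by these groups. Similarly the functions in $Z^-\cap R$ are invariant under left translation by $\bN^-\cap\bL$. So the character of $Z_A$ on $\bar M$ is the image of $(a,b)$ under a dominant map
\[
(\bN^+_\mu/\bN_I)\times\bN_\mu^-\longrightarrow\Spec Z_A .
\]

The pairs $(a,b)$ arising in \eqref{eq:gauss} are exactly those with $ba\in\bP^+\dot s\bP^-$. One inclusion is clear. For the other, if $ba=p_+\dot sl_0p_-$ with $p_\pm\in\bP^\pm$, take $p=ap_-^{-1}$.

Finally, $\dot s\bN^-\bN_I\dot s^{-1}$ contains $\bN^-$, so $\bP^+\dot s\bP^-\bN_I$ contains a dense open subset of $G$. It is stable under left multiplication by $\bP^+$, so for each $a$ it contains $ba$ for generic $b$. Therefore the pairs from \eqref{eq:gauss} are dense in $(\bN^+_\mu/\bN_I)\times\bN_\mu^-$. A generic $p$ thus gives a generic character of $Z_A$, as required.
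\end{proof}

Sevostyanov \cite[Theorem 5.2]{Se1} proved that every class $\cK$ meets a slice $\Sigma_s$ of codimension $\dim\cK$. In our notation, $s$ is adapted to $\cK$ and, by the count in Step 1,
\begin{equation}\label{eq:sev}
\dim\cK=\rk(1-s)+\sum_{\gamma\in\cO,\ s\gamma\ne\gamma}(1-\vartheta_\gamma/2\pi).
\end{equation}

\begin{corollary}\label{cor:DKP}
Let $\ell$ divide $N_\gamma$ for all $\gamma\in\cO$. Assume that $\ell$ is prime to the bad primes and to the index of connection of the root system $\cO$. Choose $s$ as in \eqref{eq:sev}. Then for every finite-dimensional $U_g$-module $M$, the number $(\dim M)^2$ is divisible by
\[
\ell^{\dim\cK}\prod_{\beta\in\Delta\setminus\cO,\ s\beta\neq\beta}N_\beta^{\,1-\vartheta_\beta/2\pi}.
\]
\end{corollary}

\begin{proof}
It suffices to show that $\ell^{\rk(1-s)}$ divides $|(1-s)(Q/\Lambda_0)|$. Let $Q_0=\Z\cO$. The coroots take values in $\ell\Z$ on $\Lambda_0$, so $Q_0\cap\Lambda_0\subset\ell Q_0$. Hence we may replace $Q/\Lambda_0$ by $Q_0/\ell Q_0$.

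By \cite{Car}, $s$ is a product of $\rk(1-s)$ reflections in linearly independent roots. For a prime $p\mid\ell$, these roots remain independent in $Q_0/pQ_0$, and their coroots in its dual \cite[I.4]{SS}. So $1-s$ has the same rank modulo every such $p$ as over $\mathbb Q$, and the claim follows.
\end{proof}

\subsection{Levi subalgebras}
For $\J\subset\I$ let $\Delta_\J$ be the set of roots supported in $\J$, and $G_\J\supset\bT$ the corresponding Levi subgroup. Let $U_\J$ be generated by $U^0$ and the $E_j,Y_j$, $j\in\J$. Put
\[
d_\J=\prod_{\beta\in\Delta^+_C\setminus\Delta_\J}N_\beta .
\]

\begin{remark}\label{rem:levi}
Theorems \ref{thm:coadjoint} and \ref{thm:main} hold for $U_\J$, $G_\J$ and $\Delta_\J$, with the same proofs. One crosses only walls of roots in $\Delta_\J$, and all the maps used preserve the subalgebras whose generators are indexed by $\J$.
\end{remark}

Let $o_\beta$ be the order of $\beta$ in $Q/\Lambda$. Call a root $\beta$ \emph{typical} for $t\in\bT$ if $t(o_\beta\beta)\ne q_\beta^{\,k\,o_\beta}$ for $0\le k\le N_\beta-2$. The next result extends the reduction of De Concini and Kac \cite{DK}, using the reflections of highest weight vectors from \cite{HY}.

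\begin{proposition}\label{prop:levi}
Let $g=tn$ with $t\in\bT$ and $n\in\bN^-\cap G_\J$. Assume that all roots outside $\Delta_\J$ are typical for $t$. Then every simple $U_g$-module $M$ has dimension $d_\J\dim M_0$, where $M_0$ is a $U_\J$-module with central character $g$.
\end{proposition}

\begin{proof}
Grade $U$ by $\Z$, giving $E_j$ degree $0$ for $j\in\J$ and degree $1$ otherwise. Then $U_g$ is graded, so $M$ can be graded, with top component $M_0$ in degree $0$. Let $\bar R$ be the image in $U_g$ of the subalgebra of $B^+$ spanned by the PBW monomials outside $\Delta_\J$, for an order in which $\Delta_\J$ comes first. It has dimension $d_\J$ and degenerates to a quantum linear space. So its socle is spanned by its top monomial $\omega$, of some degree $\delta$. From $M=B^-M_0$ we get $\dim M\le d_\J\dim M_0$, and $M$ has no degrees below $-\delta$.

As $Z^+$ acts through its counit, there is an eigenvector $0\ne v\in M_0$ of $U^0$ killed by all $E_j$. Let $\alpha_i\notin\Delta_\J$, $N=N_{\alpha_i}$ and $q=q_{\alpha_i}$. Then
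\[
E_iY_i^kv=(k)_{q^{-1}}\,Y_i^{k-1}(1-q^{1-k}J_{\alpha_i})v,
\]
so $v'=Y_i^{N-1}v\ne0$ by typicality. The element $Y_i^N$ is central of nonzero degree, hence acts by zero. The augmentation ideal of $B^+_{+i}$ is stable under $[-,Y_i]_c$, hence kills $v'$. So $v'$ is killed by all $T_i(E_j)$.

Repeat this along a minimal gallery that crosses exactly the walls of $\Delta_C^+\setminus\Delta_\J$. We reach a nonzero vector in $M_{-\delta}$. Therefore $M=B^+M_{-\delta}=\bar RM_{-\delta}$, and $M_0=\omega M_{-\delta}$. Preimages under $\omega$ of a basis of $M_0$ generate a free $\bar R$-module. So $\dim M\ge d_\J\dim M_0$.
\end{proof}

\section{Some examples}\label{sec:examples}

\subsection{Braidings of super type $A$}
Let $m,n\geq1$, and let $\varepsilon$ be a root of unity of odd order $\ell\ge3$ prime to $m-n$. Let $Q$ be the root lattice of $\mathfrak{sl}(m|n)$, with its usual form and parity, and put
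\[
\chi(\alpha,\beta)=(-1)^{|\alpha||\beta|}\varepsilon^{(\alpha,\beta)}.
\]
Every supermodule over the De Concini--Kac form of $U_\varepsilon(\mathfrak{sl}(m|n))$ is a $U$-module, after bosonizing by the parity. The Cartan roots are the even roots and have $N_\beta=\ell$; the odd roots have $N_\beta=2$. We have $\Lambda=\ell Q$, so $G=(GL_m\times GL_n)/\C^\times$. For $g\in G$ let $d_0$ and $d_1$ be the ranks of $1-\operatorname{Ad}g$ on the even and odd parts of $\mathfrak{gl}(m|n)$.

\begin{theorem}\label{thm:superA}
For every $g\in G^\circ$, the dimension of every finite-dimensional $U_g$-module is divisible by $\ell^{d_0/2}\,2^{d_1/2}$. There is a $U_g$-module of exactly this dimension.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:coadjoint} we may take $g=tn$ in Jordan form, with blocks of sizes $a_u$ and eigenvalues $t_u$. Chambers correspond to orderings of the basis of $\C^{m|n}$. Conjugating by $W$ and crossing odd walls, we may order the basis as we wish. Let $N_{uv}=\ell$ if the blocks $u,v$ have the same parity, and $N_{uv}=2$ otherwise. Then
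\begin{equation}\label{eq:count}
\ell^{d_0}2^{d_1}=\prod_{t_u\neq t_v}N_{uv}^{\,a_ua_v}\prod_{t_u=t_v}N_{uv}^{\,a_ua_v-\min(a_u,a_v)},
\end{equation}
with both products taken over ordered pairs.

Order the basis so that each generalized eigenspace is an interval, and let $\J$ be the corresponding subset. The roots outside $\Delta_\J$ are typical, and $d_\J^2$ is the first product in \eqref{eq:count}. By Proposition \ref{prop:levi}, it remains to show that the second product divides $(\dim M_0)^2$ for every $U_\J$-module $M_0$ over $g$.

Let $s$ act on each Jordan block as a cycle. As the first spaces $\h_k$ take the Coxeter planes of the blocks, which are lines when $a_u=2$, in order of decreasing $a_u\geq2$. They have angles $2\pi/a_u$. On a block of size $a$, the cycle then has length $a-1$, so it is a Coxeter element. Hence $s$ is adapted, by Steinberg's cross-section theorem \cite{St}.

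A root that joins the blocks $u,v$ and is moved by $s$ has $\vartheta_\beta=2\pi/\max(a_u,a_v)$. So in Theorem \ref{thm:main}, applied as in Remark \ref{rem:levi}, an ordered pair $u\ne v$ contributes $N_{uv}^{\,a_ua_v-\min(a_u,a_v)}$. The roots inside the block $u$ contribute $\ell^{(a_u-1)^2}$.

The lattice $(1-s)Q$ has index $\gcd_u(a_u)$ in the direct summand of $Q$ spanned by the roots inside the blocks. This index divides $m-n$, so it is prime to $\ell$. Thus $|(1-s)(Q/\Lambda_0)|$ is divisible by $\prod_u\ell^{a_u-1}$. As $(a_u-1)^2+(a_u-1)=a_u^2-a_u$, we obtain the second product in \eqref{eq:count}.

For the last statement, regroup the basis. For each eigenvalue and each $k$, let the $k$-th vectors of the Jordan blocks with that eigenvalue form an interval, and order these intervals by $k$. Let $\J'$ be the corresponding subset. Then $d_{\J'}^2$ equals \eqref{eq:count}, the element $t$ is central in $G_{\J'}$, and $n$ lies in the unipotent radical $\bN'$ of $\bN^-G_{\J'}$.

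There is a one-dimensional module over $U_{\J'}B^+$ on which $J_{\alpha_j}=1$ for $j\in\J'$, the $J_\lambda$ act through $t$ for $\lambda\in\Lambda$, and all $L_\alpha=1$. By the PBW basis, the induced $U$-module is free of rank $d_{\J'}$ over the quotient $\C[\bN']$ of $Z^-$. Its fibre at $n$ is a $U_g$-module of dimension $d_{\J'}$.
\end{proof}

\subsection{Braidings of type $\mathfrak{br}(2;5)$}
Let $\zeta$ be a root of unity of order $5$, and let $V$ have the matrix $q_{11}=q_{12}=q_{21}=\zeta$, $q_{22}=-1$. Its roots are listed in \cite[\S5.2]{An}. There are four positive Cartan roots, with $N_\gamma=5,10,5,10$, and four other positive roots, with $N_\beta=2$. The Nichols algebra has dimension $40000$, the group $G$ has type $B_2$, and $\Lambda_0=5\Z\alpha_1+10\Z\alpha_2$.

\begin{proposition}
If $g\in G^\circ$ is regular, every simple $U_g$-module has dimension $20000$ or $40000$.
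\end{proposition}

\begin{proof}
A Coxeter element $s$ is adapted to every regular class \cite{St}. It is a rotation by $\pi/2$ and $\det(1-s)=2$, so $25$ divides $|(1-s)(Q/\Lambda_0)|$. By Theorem \ref{thm:main}, $(\dim M)^2$ is divisible by
\[
25\cdot(40000^2)^{3/4}=2^9\,5^8 .
\]
Hence $20000$ divides $\dim M$. Conjugating $g$ into $\bT\bN^-$, we see that $M$ is generated by a highest weight vector. So $\dim M\le40000$.
\end{proof}

Without the non-Cartan roots, the same computation would give only divisibility by $2500$.

\end{document}
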